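\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vs}{\bs{s}}
\newcommand{\vt}{\bs{t}}
\newcommand{\vx}{\bs{x}}
\newcommand{\vm}{\bs{m}}
\newcommand{\ve}{\bs{e}}
\newcommand{\vr}{\bs{r}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Minimal Systems of Differential Fay Identities]{The Multicomponent KP Hierarchy: Minimal Systems of Differential Fay Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

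\begin{abstract}
In this article, we determine exactly which differential Fay identities are needed to recover the $N$-component KP hierarchy. Teo obtained the auxiliary linear equations and the Lax equations from all $N^2(N+1)/2$ identities, for functions $\tau$ that are nonzero in every charge sector. For such functions, we give necessary and sufficient conditions for an arbitrary subset of the identities to imply either conclusion. For $N\geq 2$, the least number of identities is $N(N+1)/2$ for the linear equations and $\lceil N^2/2\rceil$ for the Lax equations. We also show that the Lax equations follow from the Fay identities with only one spectral parameter. We then remove the nonvanishing assumption. The differential Fay identities alone no longer imply the bilinear identity. We find the three conditions that are missing, and again determine all the sufficient subsets.
\end{abstract}

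\maketitle

\section{Introduction}

The KP hierarchy can be described by Lax equations, by linear equations for a wave function, or by a bilinear identity for a tau function. The bilinear identity specializes to addition formulae with finitely many terms \cite{Miwa,SS}, and the shortest of these already determine the hierarchy. In \cite{TT95}, Takasaki and Takebe proved this for the differential Fay identity by recovering the linear equations from it. In \cite{Shigyo}, Shigyo proved it for the three-term addition formula by means of Pl\"ucker relations.

The $N$-component KP hierarchy \cite{DJKM,KL} has $N$ sequences of times $t_{\alpha j}$, and its tau function $\tau(\vs,\vt)$ depends also on a vector of charges $\vs\in\mathbb{Z}^N$ with sum zero. There are now many differential Fay identities. Each contains a derivative with respect to one variable $t_{\kappa 1}$, and two spectral parameters which shift the times of two components $\alpha$ and $\beta$. We denote it by $\F(\kappa;\alpha,\beta)=\F(\kappa;\beta,\alpha)$. In \cite{TT07}, Takasaki and Takebe found the identities with a fixed $\kappa$. In \cite{Teo}, Teo arranged all $N^2(N+1)/2$ of them into four sets \textbf{DFI}--\textbf{DFIV}. She proved that together they imply the linear equations for the matrix wave function, in both $\vt$ and $\vs$, and hence the Lax equations. Her argument divides by $\tau(\vs,\vt)$ for every $\vs$. It therefore does not cover tau functions that vanish in some charge sectors, such as the polynomial tau functions of \cite{KL}.

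Later work suggests that the list is redundant. In \cite{Z}, Zabrodin reduced the dispersionless limits of these identities to a single equation by a trigonometric parametrization, and this was developed further by Savchenko and Zabrodin in \cite{SZ}. For the Hirota--Miwa equations on a lattice, Willox and Hattori exhibited a minimal generating subset in \cite[Appendix]{WH}. We are not aware of an earlier classification of the sufficient subsets of differential Fay identities, or of a converse theorem for them that allows vanishing charge sectors.

In this article, we solve both problems. For $\tau$ nonzero in every sector, Theorem \ref{main} characterizes the subsets that imply the linear equations, and also those that imply the Lax equations. For $N\geq 3$, it shows that \textbf{DFI} and \textbf{DFIII} can both be deleted from the hypothesis of Teo's theorem. For $N=2$, the Lax equations follow from \textbf{DFII} alone. The least possible numbers of identities for the two conclusions are $N(N+1)/2$ and $\lceil N^2/2\rceil$. The criterion has a topological side: if \textbf{DFI}--\textbf{DFIII} are kept, a subset of \textbf{DFIV} is sufficient precisely when the fundamental group of an associated $2$-complex has no nontrivial representation in $SL_2(\mathbb{C})$. When $\tau$ may vanish in some sectors, even the full list does not imply the bilinear identity. Theorem \ref{main2} gives the exact additional conditions, and the sufficient subsets in that generality.

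The main observation is that the differential Fay identities are $4\times 4$ Pfaffians of one infinite skew-symmetric matrix built from $\tau$. The hierarchy says that this matrix has rank at most two, and the sine kernel of \cite{Z} is the dispersionless counterpart of this statement. Conversely, every skew-symmetric matrix with certain nonzero entries arises, up to rescaling, from the exponential of a quadratic form. This supplies the counterexamples.

\section{$N$-component KP hierarchy}

Let $\mathcal{R}$ be the ring of formal power series over $\mathbb{C}$ in $t_{\alpha j}$, $1\leq\alpha\leq N$, $j\geq 1$, and let $\mathcal{K}$ be its field of fractions. Logarithmic derivatives are taken in $\mathcal{K}$, and shifts of the times are defined by Taylor expansion. We give $t_{\alpha j}$ the weight $j$, and write $\vt_\alpha=(t_{\alpha1},t_{\alpha2},\ldots)$,
$$\pa_{\alpha j}=\frac{\pa}{\pa t_{\alpha j}},\qquad \pa=\sum_{\alpha}\pa_{\alpha 1},\qquad \xi(\vt_\alpha,z)=\sum_{j}t_{\alpha j}z^j,\qquad \left([u]_\alpha\right)_{\beta j}=\delta_{\alpha\beta}\frac{u^j}{j}.$$
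The standard basis of $\mathbb{Z}^N$ is $\ve_1,\ldots,\ve_N$. For $\vx\in\mathbb{Z}^N$, put $|\vx|=x_1+\ldots+x_N$ and $\epsilon_\gamma(\vx)=(-1)^{x_{\gamma+1}+\ldots+x_N}$.

Throughout, $\tau$ denotes a family of series $\tau(\vs)=\tau(\vs,\vt)\in\mathcal{R}$ indexed by the $\vs\in\mathbb{Z}^N$ with $|\vs|=0$. Its \emph{support} is $\Sigma=\{\vs:\tau(\vs)\neq 0\}$, and $\tau$ is \emph{regular} if every $\vs$ lies in $\Sigma$. Two elements $\vs$ and $\vs+\ve_\alpha-\ve_\beta$ of $\Sigma$, $\alpha\neq\beta$, form an \emph{edge} with \emph{direction} $\{\alpha,\beta\}$. This makes $\Sigma$ a graph.

For $|\vm|=1$ and $|\vm'|=-1$, define row vectors $\psi(\vm)$ and $\psi^*(\vm')$ by
\begin{align*}
\psi_\gamma(\vm,\vt,z)&=\epsilon_\gamma(\vm)z^{m_\gamma-1}e^{\xi(\vt_\gamma,z)}\tau\left(\vm-\ve_\gamma,\vt-[z^{-1}]_\gamma\right),\\
\psi^*_\gamma(\vm',\vt,z)&=\epsilon_\gamma(\vm')z^{-m'_\gamma-1}e^{-\xi(\vt_\gamma,z)}\tau\left(\vm'+\ve_\gamma,\vt+[z^{-1}]_\gamma\right).
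\end{align*}
We call $\tau$ a \emph{tau function} if it satisfies the bilinear identity
\begin{equation}\label{bil}
\mathcal{B}_{\vm,\vm'}(\vt,\vt'):=\Res\,\psi(\vm,\vt,z)\psi^*(\vm',\vt',z)^T=0
\end{equation}
for all $\vm,\vm'$, where $\Res$ is the coefficient of $z^{-1}$. This is the identity of \cite{Teo} with $\vm=\vs+\ve_\alpha$ and $\vm'=\vs'-\ve_\beta$, since the sign $\epsilon_{\alpha\gamma}(\vs)$ used there equals $\epsilon_\alpha(\vs)\epsilon_\gamma(\vs\pm\ve_\alpha)$.

For any $\tau$ and any $\vs\in\Sigma$, let $\Psi(\vs)$ and $\Psi^*(\vs)$ be the matrices whose $\alpha$-th rows are $\epsilon_\alpha(\vs)\psi(\vs+\ve_\alpha)/\tau(\vs)$ and $\epsilon_\alpha(\vs)\psi^*(\vs-\ve_\alpha)/\tau(\vs)$. With $Z_{\vs}=\diag\left(z^{s_\gamma}e^{\xi(\vt_\gamma,z)}\right)$, we have
$$\Psi(\vs)=\Bigl(1+\sum_{j\geq 1}W_j(\vs)z^{-j}\Bigr)Z_{\vs},\qquad \Psi^*(\vs)=\left(1+O(z^{-1})\right)Z_{\vs}^{-1}.$$
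Define the pseudodifferential operators
\begin{gather*}
W(\vs)=\Bigl(1+\sum_{j\geq 1}W_j(\vs)\pa^{-j}\Bigr)\diag\left(\pa^{s_\gamma}\right),\\
L=W\pa W^{-1},\qquad R_\alpha=WE_\alpha W^{-1},\qquad B_{\alpha j}=\left(L^jR_\alpha\right)_+,
\end{gather*}
where $E_\alpha$ is the $\alpha$-th diagonal matrix unit and $(\;)_+$ denotes the differential part. For an edge $\vs$, $\vs'=\vs+\ve_\alpha-\ve_\beta$, put
\begin{equation}\label{P}
P=\left(W(\vs')W(\vs)^{-1}\right)_+=E_\alpha\pa+W_1(\vs')E_\alpha-E_\alpha W_1(\vs)+\sum_{\gamma\neq\alpha,\beta}E_\gamma.
\end{equation}
As in \cite{Teo}, the \emph{auxiliary linear equations} are
\begin{align}
\pa_{\gamma j}\Psi(\vs)&=B_{\gamma j}(\vs)\Psi(\vs),\label{lint}\\
\Psi(\vs')&=P\Psi(\vs),\label{lins}
\end{align}
and the \emph{Lax equations} are
\begin{equation}\label{lax}
\begin{gathered}
\pa_{\gamma j}L=[B_{\gamma j},L],\qquad \pa_{\gamma j}R_\lambda=[B_{\gamma j},R_\lambda],\\
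L(\vs')P=PL(\vs),\qquad R_\lambda(\vs')P=PR_\lambda(\vs),\\
\pa_{\gamma j}P=B_{\gamma j}(\vs')P-PB_{\gamma j}(\vs).
\end{gathered}
\end{equation}
They are imposed at all vertices and edges of $\Sigma$. The following fact is standard \cite{DJKM,KL}.

\begin{lemma}\label{standard}
Every tau function satisfies \eqref{lint}, \eqref{lins} and \eqref{lax}.
\end{lemma}
\begin{proof}
Let $Y$ be the difference of the two sides of \eqref{lint} or \eqref{lins}. It is obtained by applying an operator of negative order to $\Psi(\vs)$. If $Y\neq0$, then $Y=(Y_kz^{-k-1}+O(z^{-k-2}))Z_{\vs}$ with $k\geq 0$ and $Y_k\neq 0$. But \eqref{bil} and its derivatives give $0=\Res\, Y(\pa^k\Psi^*(\vs))^T=(-1)^kY_k$. Hence $Y=0$. This means that $\pa_{\gamma j}W=B_{\gamma j}W-WE_\gamma\pa^j$ and $W(\vs')=PW(\vs)$, from which \eqref{lax} follows.
\end{proof}

\section{Fay Identities and Pl\"ucker Relations}

In this section, we write the differential Fay identities as Pfaffians, and we show when the vanishing of Pfaffians gives back the bilinear identity. No regularity is assumed.

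\subsection{Addition Formulae}
A \emph{point} of the component $\alpha$ is a pair $p=(\alpha,u)$, where the parameter $u$ is an indeterminate or zero. The point $(\alpha,0)$ is written simply as $\alpha$. Points are \emph{generic} if their parameters are independent indeterminates. For $p=(\alpha,u)$ and $q=(\beta,v)$, put $\ve_p=\ve_\alpha$, $[p]=[u]_\alpha$ and
$$\ep(p,q)=\begin{cases}v-u,&\text{if}\;\;\alpha=\beta,\\ \sgn(\beta-\alpha),&\text{if}\;\;\alpha\neq\beta.\end{cases}$$
Given $\vx\in\mathbb{Z}^N$ with $|\vx|=n\geq 2$, define
$$\tau_{p_1\ldots p_n}=\tau\Bigl(\vx-\sum_i\ve_{p_i},\vt-\sum_i[p_i]\Bigr),\qquad \Phi(p_1,\ldots,p_n)=\tau_{p_1\ldots p_n}\prod_{i<k}\ep(p_i,p_k).$$
The function $\Phi=\Phi_{\vx}$ is alternating. The next lemma is Miwa's substitution \cite{Miwa}. It gives the multicomponent form of the addition formulae of \cite{SS}; see also \cite{SZ}.

\begin{lemma}\label{miwa}
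Let $p_1,\ldots,p_{n-1},q_0,\ldots,q_n$ be generic, and put $\vm=\vx-\sum\ve_{p_i}$, $\vm'=\vx-\sum\ve_{q_j}$. Then $\mathcal{B}_{\vm,\vm'}\left(\vt-\sum[p_i],\vt-\sum[q_j]\right)=0$ if and only if
\begin{equation}\label{plucker}
\sum_{j=0}^n(-1)^j\Phi(p_1,\ldots,p_{n-1},q_j)\Phi(q_0,\ldots,\widehat{q_j},\ldots,q_n)=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $w=z^{-1}$ and $r=(\gamma,w)$. Since $e^{\xi([u],z)}=(1-uz)^{-1}$, the factor multiplying the two tau functions in the $\gamma$-th term of \eqref{bil} becomes $z^{-2}\prod_i\ep(p_i,r)/\prod_j\ep(q_j,r)$, expanded in nonnegative powers of the parameters of the $q_j$. After removing $z^{-2}$, we need the coefficient of $w^{-1}$. By partial fractions, it is the sum of the residues at the $q_j$ of the component $\gamma$. Summing over $\gamma$ gives
$$\sum_{j=0}^n\frac{\prod_i\ep(p_i,q_j)}{\prod_{k\neq j}\ep(q_k,q_j)}\,\tau_{p_1\ldots p_{n-1}q_j}\,\tau_{q_0\ldots\widehat{q_j}\ldots q_n}.$$
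Multiplication by $(-1)^n\prod_{i<k}\ep(p_i,p_k)\prod_{j<k}\ep(q_j,q_k)$ turns this into the left hand side of \eqref{plucker}.
\end{proof}

\subsection{Differential Fay Identities}
Now let $|\vx|=2$. Define a skew-symmetric matrix $\Omega=\Omega_{\vx}$ over $\mathcal{K}$, indexed by symbols $\alpha^i$, $1\leq\alpha\leq N$, $i\geq 0$, by
$$\ep(p,q)\tau_{pq}=\sum_{i,j\geq 0}\Omega(\alpha^i,\beta^j)u^iv^j,\qquad p=(\alpha,u),\quad q=(\beta,v).$$
We regard $\Omega$ as a bilinear form and identify $p$ with $\sum_iu^i\alpha^i$, so that $\Omega(p,q)=\Phi(p,q)$. The expression
$$\Pf(a,b,c,d)=\Omega(a,b)\Omega(c,d)-\Omega(a,c)\Omega(b,d)+\Omega(a,d)\Omega(b,c)$$
is multilinear and alternating. The case $n=2$ of \eqref{plucker} is the \emph{four-point identity}
\begin{equation}\label{four}
\Pf(p_1,p_2,p_3,p_4)=0.
\end{equation}
Take $p_1=(\kappa,0)$ and $p_2=(\kappa,w)$, divide by $w$, and set $w=0$. This gives the \emph{differential Fay identity}
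$$\F(\kappa;\alpha,\beta):\qquad \Pf(\kappa^0,\kappa^1,p,q)=0\quad\text{for all }\vx,\qquad p=(\alpha,u),\quad q=(\beta,v),$$
which therefore holds for every tau function. We have
$$\Omega(\kappa^0,\kappa^1)=\tau_{\kappa\kappa},\qquad \Omega(\kappa^1,p)=-\ep(\kappa,p)\left(\pa_{\kappa1}+\delta_{\kappa\alpha}u^{-1}\right)\tau_{\kappa p}.$$
So, with $D_\kappa f\cdot g=g\,\pa_{\kappa1}f-f\,\pa_{\kappa1}g$, the identity reads
\begin{equation}\label{DF}
\ep(p,q)\tau_{\kappa\kappa}\tau_{pq}=\ep(\kappa,p)\ep(\kappa,q)\left(D_\kappa+\frac{\delta_{\kappa\alpha}}{u}-\frac{\delta_{\kappa\beta}}{v}\right)\tau_{\kappa p}\cdot\tau_{\kappa q}.
\end{equation}
Put $u=\mu^{-1}$, $v=\nu^{-1}$, $\vs=\vx-\ve_\kappa-\ve_\alpha$, and divide by $\tau_{\kappa p}\tau_{\kappa q}$. Then \eqref{DF} becomes the four sets of \cite{Teo}. With different letters denoting different indices, they are
\begin{align*}
&\textbf{DFI}:\;\F(\alpha;\alpha,\alpha),&&\textbf{DFII}:\;\F(\kappa;\alpha,\alpha),\\
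&\textbf{DFIII}:\;\F(\alpha;\alpha,\beta),&&\textbf{DFIV}:\;\F(\kappa;\alpha,\beta).
\end{align*}

The rows of $\Omega$ are related to the wave function. Directly from the definitions, for $q=(\gamma,z^{-1})$,
\begin{equation}\label{rows}
\psi_\gamma(\vx-\ve_p,\vt-[p],z)=\epsilon_\gamma(\vx)z^{x_\gamma-1}e^{\xi(\vt_\gamma,z)}\,\Omega(p,q).
\end{equation}
In this way the rows $\alpha^0$ and $\alpha^1$ correspond to $\psi(\vx-\ve_\alpha)$ and $-\pa_{\alpha1}\psi(\vx-\ve_\alpha)$, and the other rows $\alpha^i$ correspond to combinations of derivatives of $\psi(\vx-\ve_\alpha)$.

We will use three elementary properties of skew-symmetric matrices over a field.
\begin{enumerate}
\item[\textbf{P1}:] If $\Omega(a,b)\neq0$ and $\Pf(a,b,c,d)=0$ for all $c,d$ in a set of indices, then all Pfaffians on this set vanish. Indeed, $\Omega(c,d)$ is then a fixed multiple of $\Omega(a,c)\Omega(b,d)-\Omega(a,d)\Omega(b,c)$, which has rank at most two.
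\item[\textbf{P2}:] If the rows $a,b,c$ are linearly dependent, then $\Pf(a,b,c,\cdot)=0$. Conversely, if $\Pf(a,b,c,\cdot)=0$ and $\Omega(a,b)\neq 0$, then the row $c$ is a combination of the rows $a,b$.
\item[\textbf{P3}:] Given $a_1,\ldots,a_5$, suppose that the four Pfaffians containing $a_5$ vanish. Then $\Omega(a_l,a_5)\Pf(a_1,a_2,a_3,a_4)=0$ for every $l$. This follows from the identity $\sum_k(-1)^k\Omega(a_l,a_k)\Pf(a_1,\ldots,\widehat{a_k},\ldots,a_5)=0$.
\end{enumerate}

\subsection{Bilinear Identity From Four-Point Identities}
It is classical that the three-term Pl\"ucker relations imply the others at a generic point. For the one-component hierarchy, this principle is discussed in \cite{Shigyo,AHH}. The version below allows zeros. Its proof is the basis exchange argument familiar from matroid theory.

\begin{proposition}\label{local}
The family $\tau$ is a tau function if and only if $\Sigma$ is connected and \eqref{four} holds for all $\vx$ and all generic points with $\tau_{p_1p_2}\tau_{p_1p_3}\neq0$.
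\end{proposition}
\begin{proof}
For $|\vx|=n\geq 2$, let $X$ be a set of generic points with $2n$ points in each component. The \emph{charge} of an $n$-subset $I\subset X$ is $\vx-\sum_{p\in I}\ve_p$, and $\Phi(I)\neq0$ exactly when the charge lies in $\Sigma$. Every $\vs$ with $\vs\leq\vx$ componentwise is a charge. Call two $n$-subsets adjacent if they differ in one element.

Let $\tau$ be a tau function, and let $I\neq I'$ satisfy $\Phi(I)\Phi(I')\neq0$. The relation \eqref{plucker} remains true when some of the points are identified. Apply it with $q_0\in I\setminus I'$, $\{p_i\}=I\setminus\{q_0\}$ and $\{q_1,\ldots,q_n\}=I'$. The term $j=0$ is nonzero, and so another term is nonzero. Thus $\Phi\neq0$ on a neighbour of $I$ that is closer to $I'$. Since $\vx$ can be arbitrarily large, $\Sigma$ is connected.

For the converse, fix $\vm,\vm'$ and $d\geq 1$. Choose a finite connected set $\Sigma_0\subset\Sigma$ containing all those $\vm-\ve_\gamma$ and $\vm'+\ve_\gamma$ that lie in $\Sigma$. We may assume that it is not empty. Choose $\vx$ with $\vx\geq\vs$ for all $\vs\in\Sigma_0$, and with $x_\gamma-m_\gamma\geq d$ and $x_\gamma-m'_\gamma\geq d$ for all $\gamma$. The subsets with charge in $\Sigma_0$ lie in one connected component $\mathcal{C}$ of $\{I:\Phi(I)\neq0\}$.

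For $I\in\mathcal{C}$, let $M_I$ be the matrix with rows indexed by $c\in I$ and columns by $y\in X$, whose entry is the value of $\Phi$ on $I$ with $c$ replaced by $y$, divided by $\Phi(I)$. Its maximal minor on $I$ is $1$, and its maximal minor on a neighbour $I'$ is $\Phi(I')/\Phi(I)$.

We claim that adjacent $I,I'\in\mathcal{C}$ give the same row space. Let $I\setminus I'=\{a\}$ and $I'\setminus I=\{b\}$. The row $b$ of $M_{I'}$ is proportional to the row $a$ of $M_I$. For $c\in I\cap I'$, put $H=I\setminus\{a,c\}$. The identity \eqref{four} at $\left(\vx-\sum_{p\in H}\ve_p,\vt-\sum_{p\in H}[p]\right)$, multiplied by a product of factors $\ep$, gives
$$\Phi(H,c,a)\Phi(H,b,y)=\Phi(H,c,b)\Phi(H,a,y)-\Phi(H,a,b)\Phi(H,c,y).$$
The hypothesis applies because $\Phi(H,c,a)\Phi(H,c,b)\neq0$, and the relation is trivial for $y\in I\cup I'$. So the row $c$ of $M_{I'}$ is a combination of the rows $c$ and $a$ of $M_I$. This proves the claim.

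Fix $I_0\in\mathcal{C}$, and let $\Delta(I)$ be $\Phi(I_0)$ times the maximal minor of $M_{I_0}$ on $I$. By the claim, $\Delta$ is proportional to the maximal minors of $M_I$ for each $I\in\mathcal{C}$. Hence $\Delta=\Phi$ on $\mathcal{C}$ and on all neighbours of $\mathcal{C}$. Any two column bases of a matrix are connected by exchanges, so $\Delta$ vanishes outside $\mathcal{C}$. It follows that $\Delta=\Phi$ on every subset with charge $\vm-\ve_\gamma$ or $\vm'+\ve_\gamma$. The Pl\"ucker relations for $\Delta$ now give \eqref{plucker} for points $p_i,q_j\in X$ corresponding to $\vm,\vm'$.

By Lemma \ref{miwa} at $\vt=0$, we get $\mathcal{B}_{\vm,\vm'}\left(-\sum[p_i],-\sum[q_j]\right)=0$. Each component contains at least $d$ of the $p_i$ and at least $d$ of the $q_j$. The first $d$ power sums in at least $d$ variables are algebraically independent, and the substitution turns weight into degree. So the terms of $\mathcal{B}_{\vm,\vm'}$ of weight at most $d$ vanish. Since $d$ is arbitrary, \eqref{bil} holds.
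\end{proof}

\section{Sufficient Systems for the Linear Equations and the Lax Equations}

In this section, $\tau$ is regular. We first translate the linear equations and the Lax equations into properties of $\Omega$, and then classify the sets of identities that imply them. In the following proposition, the implication from (iii) to (ii) is due to Teo \cite{Teo}.

\begin{proposition}\label{equiv}
For regular $\tau$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau$ is a tau function;
\item[(ii)] the linear equations \eqref{lint} hold;
\item[(iii)] all the differential Fay identities hold;
\item[(iv)] $\F(\kappa;\alpha,\beta)$ holds for one fixed $\kappa$ and all $\alpha,\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Omega(\kappa^0,\kappa^1)\neq0$, (iv) implies (i) by \textbf{P1} and Proposition \ref{local}. In view of Lemma \ref{standard}, it remains to show that (ii) implies (iii).

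Fix $\vx,\kappa,\alpha$, and put $\vs=\vx-\ve_\kappa-\ve_\alpha$. Let $M$ be the $\mathcal{K}$-span of the rows of the matrices $\pa^k\Psi(\vs)$, $k\geq0$. By \eqref{lint}, it is stable under all $\pa_{\gamma j}$. Since $\pa^k\Psi(\vs)=(z^k+O(z^{k-1}))Z_{\vs}$, the only element of $M$ of the form $O(z^{-1})Z_{\vs}$ is zero.

The space $M$ contains $\psi(\vx-\ve_\alpha)$, $\psi(\vx-\ve_\kappa)$ and their derivatives. By \eqref{rows}, every combination of the rows $\alpha^i,\kappa^j$ of $\Omega$ corresponds to an element of $M$. This element is $O(z^{-1})Z_{\vs}$ as soon as the combination vanishes in two columns, namely $\alpha^0,\kappa^0$ if $\alpha\neq\kappa$, and $\kappa^0,\kappa^1$ if $\alpha=\kappa$. Hence these rows span a space of dimension at most two. By \textbf{P2}, $\Pf(\kappa^0,\kappa^1,\alpha^i,\cdot)=0$ for all $i$.
\end{proof}

The Lax equations need less: one spectral parameter is enough.

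\begin{proposition}\label{one}
Let $N\geq2$, let $\tau$ be regular, and suppose that \eqref{DF} holds at $v=0$ for all $\vx,\kappa,\alpha,\beta$. Then the Lax equations \eqref{lax} hold. If also $\tau(\vs,0)\neq0$ for all $\vs$, there is a series $f$, independent of $\vs$ and of $t_{11},\ldots,t_{N1}$, such that $e^f\tau$ is a tau function.
\end{proposition}
\begin{proof}
The preceding results, and the argument below, are valid over any field of constants of characteristic zero. We can replace $\tau(\vs,\vt)$ by its Taylor expansion $\tau(\vs,\vt+\vt')\in\mathcal{K}[[\vt']]$, and set $\vt'=0$ in the resulting Lax equations. So we may assume that $\tau(\vs,0)\neq0$ for all $\vs$.

Fix $\kappa$. By the hypothesis and \textbf{P2}, for $\beta\neq\kappa$ the row $\beta^0$ of $\Omega$ is a combination of the rows $\kappa^0,\kappa^1$, and the row $\beta^1$ is a combination of the rows $\beta^0,\kappa^0$. Therefore $\Pf(\kappa^0,\kappa^1,p,q)$ is divisible by $u^2v^2$.

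Let a prime denote $\pa_{\kappa1}$, and let $T_p$ be the shift $(\vs,\vt)\mapsto(\vs+\ve_\kappa-\ve_p,\vt-[p])$. For distinct points $p=(\alpha,u)$ and $q=(\beta,v)$ other than $(\kappa,0)$, define
\begin{gather*}
y_p=\frac{\delta_{\kappa\alpha}}{u}+\left(\log\frac{T_p\tau}{\tau}\right)',\qquad H_{pq}=y_p-y_q,\\
h_{pq}=\frac{\ep(p,q)}{\ep(\kappa,p)\ep(\kappa,q)}\,\frac{\tau\; T_pT_q\tau}{T_p\tau\;T_q\tau},\qquad \phi_{pq}=\frac{H_{pq}}{h_{pq}}=\phi_{qp}.
\end{gather*}
At $\vx=\vs+2\ve_\kappa$ we have $\Pf(\kappa^0,\kappa^1,p,q)=\ep(p,q)(1-\phi_{pq})\,\tau\,T_pT_q\tau$. When $\alpha=\beta$, the left hand side is skew-symmetric in $u,v$. So in all cases
\begin{equation}\label{phi}
\phi_{pq}\in1+u^2v^2\mathcal{R}[[u,v]].
\end{equation}
The quantities $\eta_{pq}=h_{pq}'/h_{pq}=T_qy_p-y_p$ and $\theta_{pqr}=T_rh_{pq}/h_{pq}$ are symmetric in their indices, and
\begin{equation}\label{TH}
T_rH_{pq}=H_{pq}+\eta_{pr}-\eta_{qr}.
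\end{equation}

Let $p,q$ be generic, and consider the point $\lambda=(\lambda,0)$ with $\lambda\neq\kappa$. By \eqref{phi}, $H_{p\lambda}=h_{p\lambda}$ and $H_{q\lambda}=h_{q\lambda}$. With $\theta=\theta_{pq\lambda}$, \eqref{TH} therefore gives
\begin{equation}\label{theta}
(\theta-1)H_{p\lambda}=\eta_{pq}-\eta_{q\lambda},\qquad(\theta-1)H_{q\lambda}=\eta_{pq}-\eta_{p\lambda}.
\end{equation}
Subtracting and using \eqref{TH} again, we find that $T_\lambda H_{pq}=\theta H_{pq}$, that is, $T_\lambda\phi_{pq}=\phi_{pq}$. Hence $\phi_{pq}$ is independent of $\vs$. It also follows from \eqref{theta} that
$$H_{pq}'=\eta_{p\lambda}H_{p\lambda}-\eta_{q\lambda}H_{q\lambda}=\eta_{pq}H_{pq}.$$
For generic $p,q,r$, differentiation of $H_{pq}+H_{qr}=H_{pr}$ now gives
$$(\eta_{pq}-\eta_{qr})H_{pq}=(\eta_{pr}-\eta_{qr})H_{pr}.$$
By \eqref{TH}, this says that $T_rH_{pq}/H_{pq}=T_qH_{pr}/H_{pr}$. Dividing by $\theta_{pqr}$ and taking logarithms, we obtain
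\begin{equation}\label{closed}
(T_r-1)\log\phi_{pq}=(T_q-1)\log\phi_{pr}.
\end{equation}

On functions of $\vt$ alone, $T_p-1=U_p\nabla_p$, where $\nabla_p=\sum_ju^j\pa_{\alpha j}/j$ and $U_p=(e^{-\nabla_p}-1)/\nabla_p=-1+O(u)$. These operators commute, and $U_p$ is invertible. Write
$$U_p^{-1}U_q^{-1}\log\phi_{pq}=\sum_{i,j\geq1}f_{\alpha i,\beta j}\frac{u^iv^j}{ij}.$$
Then $f_{\alpha i,\beta j}=f_{\beta j,\alpha i}$, and $\pa_{\gamma k}f_{\alpha i,\beta j}=\pa_{\beta j}f_{\alpha i,\gamma k}$ by \eqref{closed}. So there is $f\in\mathcal{R}$, without constant or linear terms, with $\pa_{\alpha i}\pa_{\beta j}f=f_{\alpha i,\beta j}$. By \eqref{phi}, $f_{\alpha1,\beta j}=0$, and so $\pa_{\alpha1}f=0$ for all $\alpha$. By construction, $(T_p-1)(T_q-1)f=\log\phi_{pq}$.

Replacing $\tau$ by $e^f\tau$ does not change $y_p$, and it replaces $h_{pq}$ by $H_{pq}$. Thus $e^f\tau$ satisfies all $\F(\kappa;\alpha,\beta)$, and it is a tau function by Proposition \ref{equiv}. This replacement multiplies $W(\vs)$ on the right by a diagonal operator which is independent of $\vs$ and commutes with $\pa$. So $L$, $R_\alpha$ and $P$ do not change, and \eqref{lax} follows from Lemma \ref{standard}.
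\end{proof}

The next two lemmas will be used to prove that our conditions are necessary.

\begin{lemma}\label{laxs}
For regular $\tau$, the Lax equations \eqref{lax} imply \eqref{lins}.
\end{lemma}
\begin{proof}
By the second line of \eqref{lax}, $C=W(\vs')^{-1}PW(\vs)$ commutes with $\pa$ and with all $E_\gamma$. So it is diagonal, its coefficients are annihilated by $\pa$, and $P\Psi(\vs)=\Psi(\vs')C(z)$. By \eqref{P}, the only nonzero entry in the row $\beta$ of $P$ is
$$W_1(\vs')_{\beta\alpha}=\epsilon_\beta(\vs')\epsilon_\alpha(\vs)\tau(\vs)/\tau(\vs').$$
Hence $P\Psi(\vs)$ and $\Psi(\vs')$ have the same row $\beta$, namely $\epsilon_\beta(\vs')\psi(\vs+\ve_\alpha)/\tau(\vs')$. All its entries are nonzero, and so $C=1$.
\end{proof}

\begin{lemma}\label{gauss}
Let $\omega$ be a complex skew-symmetric matrix indexed by the $\alpha^i$, with $\omega(\alpha^0,\alpha^1)\neq0$ for all $\alpha$ and $\omega(\alpha^0,\beta^0)\neq0$ for all $\alpha\neq\beta$. There is a regular $\tau$ such that, for every $\vx$, each of the series $\Pf(p_1,p_2,p_3,p_4)$ and $\Pf(\kappa^0,\kappa^1,p,q)$ for $\Omega_{\vx}$ is an invertible series times the corresponding series for $\omega$.
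\end{lemma}
\begin{proof}
The quotient $\omega(p,q)/\ep(p,q)$ is a power series in $u,v$ with nonzero constant term, symmetric in $p$ and $q$. So it equals $e^{Q(p,q)}$ for a symmetric complex matrix $Q$. Put
$$y(\vs,\vt)=\sum_\alpha\Bigl(s_\alpha\alpha^0+\sum_{j\geq1}jt_{\alpha j}\alpha^j\Bigr),\qquad\tau(\vs,\vt)=e^{Q(y,y)/2}.$$
We have $y(\vx-\ve_p,\vt-[p])=y(\vx,\vt)-p$. Therefore, with $y=y(\vx,\vt)$,
$$\Omega(p,q)=e^{Q(y,y)/2}\zeta(p)\zeta(q)\,\omega(p,q),\qquad\zeta(p)=e^{Q(p,p)/2-Q(y,p)}.$$
This proves the assertion for $\Pf(p_1,p_2,p_3,p_4)$. The other one follows by the limit which defines $\F(\kappa;\alpha,\beta)$.
\end{proof}

Now let $S$ be any set of differential Fay identities. For each $\alpha$, let $G_\alpha$ be the graph on $\{1,\ldots,N\}$ in which $\kappa$ and $\beta$ are joined whenever $\F(\kappa;\alpha,\beta)\in S$. By a \emph{connection} we mean a family of nonzero complex $2\times2$ matrices $g_{\alpha\beta}$ with $g_{\alpha\alpha}=1$ and $g_{\beta\alpha}=\adj g_{\alpha\beta}$, where $\adj$ is the adjugate. It is \emph{flat} if
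\begin{equation}\label{flat}
g_{\alpha\beta}=g_{\alpha\kappa}g_{\kappa\beta}
\end{equation}
for all $\kappa,\alpha,\beta$. The relation \eqref{flat} is trivial for the triples of \textbf{DFI} and \textbf{DFIII}. For those of \textbf{DFII} it says that $\det g_{\alpha\kappa}=1$. If $N\geq3$ and \eqref{flat} holds for all distinct $\kappa,\alpha,\beta$, then the connection is flat, because
\begin{equation}\label{det}
g_{\alpha\beta}=g_{\alpha\kappa}g_{\kappa\beta}=g_{\alpha\beta}g_{\beta\kappa}g_{\kappa\beta}=(\det g_{\beta\kappa})\,g_{\alpha\beta}.
\end{equation}
Consider the following conditions on $S$.
\begin{enumerate}
\item[\textbf{S1}:] For all $\alpha,\beta$, equal or not, there is a $\kappa$ with $\F(\kappa;\alpha,\beta)\in S$.
\item[\textbf{S2}:] Every graph $G_\alpha$ is connected.
\item[\textbf{S3}:] Every connection that satisfies \eqref{flat} whenever $\F(\kappa;\alpha,\beta)\in S$ is flat.
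\end{enumerate}

\begin{theorem}\label{main}
Let $S$ be a set of differential Fay identities.
\begin{enumerate}
\item[(i)] The auxiliary linear equations hold for every regular solution of $S$ if and only if $S$ satisfies \textbf{S1}, \textbf{S2} and \textbf{S3}. In this case the regular solutions of $S$ are exactly the regular tau functions.
\item[(ii)] Let $N\geq2$. The Lax equations hold for every regular solution of $S$ if and only if $S$ satisfies \textbf{S2} and \textbf{S3}.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with some matrix algebra. Let $\omega$ be a skew-symmetric matrix with all $\omega(\alpha^0,\alpha^1)=1$, and put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g_{\alpha\beta}=J^{-1}\bigl(\omega(\alpha^i,\beta^j)\bigr)_{i,j=0,1},\qquad\rho_\kappa(a)=\bigl(\omega(a,\kappa^0),\omega(a,\kappa^1)\bigr).$$
Then $g_{\alpha\alpha}=1$, and the skew-symmetry of these blocks is the relation $g_{\beta\alpha}=\adj g_{\alpha\beta}$. The equation $\Pf(\kappa^0,\kappa^1,a,b)=0$ is equivalent to
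\begin{equation}\label{schur}
\omega(a,b)=\rho_\kappa(a)J\rho_\kappa(b)^T.
\end{equation}
For $b=\beta^0,\beta^1$, this is
\begin{equation}\label{transport}
\rho_\beta(a)=\rho_\kappa(a)g_{\kappa\beta},
\end{equation}
and for $a=\alpha^0,\alpha^1$, \eqref{transport} is \eqref{flat}.

\emph{Sufficiency.} Assume \textbf{S2} and \textbf{S3}, and let $\tau$ be a regular solution of $S$. Fix $\vx$, and let $\omega$ be $\Omega_{\vx}$ with each row and column $\alpha^1$ divided by $\tau_{\alpha\alpha}$. The $g_{\alpha\beta}$ are nonzero because $\tau_{\alpha\beta}\neq0$. Their entries generate a finitely generated field over $\mathbb{Q}$, which embeds in $\mathbb{C}$. So \textbf{S3} applies, \eqref{flat} holds for all triples, and $\det g_{\alpha\beta}=1$.

Let $a=\alpha^i$. The relation \eqref{transport} holds along each edge of $G_\alpha$. By flatness it can be reversed and composed, and by \textbf{S2} it holds for all $\kappa,\beta$. In particular, all the identities \eqref{DF} hold at $v=0$, and Proposition \ref{one} gives the Lax equations. Moreover, the right hand side of \eqref{schur} is now independent of $\kappa$. Under \textbf{S1}, \eqref{schur} holds for some $\kappa$ for any given $a,b$, and hence for all $\kappa$. So $\tau$ is a tau function by Proposition \ref{equiv}, and Lemma \ref{standard} applies.

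\emph{Necessity in} (i). If one of the conditions fails, we construct a complex matrix $\omega$ as follows. The entries not specified, directly or by skew-symmetry, are zero.
\begin{enumerate}
\item[(1)] If \textbf{S1} fails for $\alpha,\beta$, take all $g$ equal to $1$ and $\omega(\alpha^2,\beta^3)=1$.
\item[(2)] If $G_\alpha$ is disconnected, let $\Lambda$ be one of its components. Take all $g$ equal to $1$ and $\omega(\alpha^2,\beta^1)=1$ for $\beta\in\Lambda$.
\item[(3)] If \textbf{S3} fails, take for $g$ a connection that violates it.
\end{enumerate}
By \eqref{flat}, \eqref{schur} and \eqref{transport}, in each case $\omega$ satisfies the Pfaffian equations of all the identities in $S$, and violates those of some other identity. Let $V_\alpha$ be the span of $\alpha^0$ and $\alpha^1$. Both properties are preserved by changes of basis of determinant one in the planes $V_\alpha$. Since $g_{\alpha\beta}\neq0$, a generic such change makes $\omega(\alpha^0,\beta^0)\neq0$ for all $\alpha\neq\beta$. Lemma \ref{gauss} then gives a regular solution of $S$ which violates a differential Fay identity. By Proposition \ref{equiv}, it violates \eqref{lint}.

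\emph{Necessity in} (ii) \emph{for} $N\geq3$. Suppose that a regular $\tau$ satisfies the Lax equations. By Lemma \ref{laxs}, \eqref{lins} holds. For $\lambda\neq\alpha,\beta$, its row $\lambda$ is a linear relation between $\psi(\vx-\ve_\alpha)$, $\psi(\vx-\ve_\beta)$ and $\psi(\vx-\ve_\lambda)$, where $\vx=\vs+\ve_\alpha+\ve_\lambda$. By \eqref{rows} and \textbf{P2},
\begin{equation}\label{three}
\Pf(\alpha^0,\beta^0,\lambda^0,\cdot)=0\qquad\text{for all distinct }\alpha,\beta,\lambda.
\end{equation}
In the cases (2) and (3), $\omega$ has a nonzero Pfaffian whose first three arguments lie in three different planes $V_\gamma$. In the case (2), take $\beta\in\Lambda$, $\lambda\notin\Lambda$ and $\gamma\neq\beta,\lambda$. Then $\Pf(\beta^1,\lambda^1,\gamma^0,\alpha^2)=1$. In the case (3), \eqref{flat} fails for some distinct $\kappa,\alpha,\beta$ by \eqref{det}, so some $\Pf(\alpha^i,\beta^j,\kappa^0,\kappa^1)$ with $i,j\leq 1$ is nonzero. After a generic change of bases, $\omega$ therefore violates \eqref{three}, and so does the solution of $S$ given by Lemma \ref{gauss}.

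\emph{Necessity in} (ii) \emph{for} $N=2$. Put $\vr=\ve_1-\ve_2$. By Lemma \ref{laxs} and the first row of \eqref{lins}, the Lax equations imply that for every $\vm$ there are $a,b,c\in\mathcal{K}$ with
\begin{equation}\label{two}
\pa\psi(\vm)=a\psi(\vm+\vr)+b\psi(\vm)+c\psi(\vm-\vr).
\end{equation}
If \textbf{S3} fails, then $S$ contains no identity of \textbf{DFII}, and $\tau\equiv1$ is a solution of $S$. The two components of \eqref{two} read $z=-az+b-cz^{-1}$ and $z=az^{-1}+b+cz$, which are incompatible.

If \textbf{S2} fails, take $\omega$ from (2) with $\Lambda=\{2\}$, and change the basis only in $V_1$ to make $\omega(1^0,2^0)\neq0$. The rows $1^0,1^1,2^0$ are dependent and vanish in the column $\alpha^2$, where the row $2^1$ does not vanish. By \textbf{P2}, the solution of $S$ given by Lemma \ref{gauss} satisfies
$$\Pf(1^0,1^1,2^0,\cdot)=0,\qquad\Pf(2^0,2^1,1^0,\cdot)\neq0$$
for all $\vx$. The first relation at $\vx=\vm+\ve_1$ shows, by \eqref{rows}, that $\pa_{11}\psi(\vm)$ is a combination of $\psi(\vm)$ and $\psi(\vm+\vr)$. If \eqref{two} held, $\pa_{21}\psi(\vm)$ would be a combination of $\psi(\vm)$ and $\psi(\vm\pm\vr)$. Among these four vectors only $\psi(\vm+\vr)$ has a term $z^{m_1}e^{\xi(\vt_1,z)}$ in its first component, so its coefficient would be zero. The rows $2^0,2^1,1^0$ of $\Omega_{\vm+\ve_2}$ would then be dependent, contradicting the second relation.
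\end{proof}

We give three consequences. In them, ``implies'' refers to regular $\tau$.

\begin{corollary}\label{sets}
Let $S$ be a union of some of the four sets \textbf{DFI}--\textbf{DFIV}.
\begin{enumerate}
\item[(i)] For $N\geq3$, $S$ implies the linear equations if and only if it contains \textbf{DFII} and \textbf{DFIV}, or \textbf{DFI}, \textbf{DFIII} and \textbf{DFIV}. It implies the Lax equations if and only if it contains \textbf{DFIV} and at least one of \textbf{DFII}, \textbf{DFIII}.
\item[(ii)] For $N=2$, $S$ implies the linear equations if and only if it contains \textbf{DFII} and \textbf{DFIII}. It implies the Lax equations if and only if it contains \textbf{DFII}.
\end{enumerate}
\end{corollary}
\begin{proof}
In \textbf{S1}, the pairs with $\alpha=\beta$ come from \textbf{DFI} or \textbf{DFII}. The other pairs come from \textbf{DFIII} or, if $N\geq3$, from \textbf{DFIV}. Each of \textbf{DFII} and \textbf{DFIII} joins $\alpha$ to all the other vertices of $G_\alpha$, and without them $\alpha$ is isolated. For $N\geq3$, \textbf{DFIV} gives \textbf{S3} by \eqref{det}, and without it the $g_{\alpha\beta}$ with $\alpha<\beta$ may be arbitrary elements of $SL_2(\mathbb{C})$. For $N=2$, flatness means $\det g_{12}=1$.
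\end{proof}

\begin{corollary}\label{count}
Let $N\geq2$. The least number of differential Fay identities that imply the linear equations is $N(N+1)/2$. The least number that imply the Lax equations is $\lceil N^2/2\rceil$.
\end{corollary}
\begin{proof}
Condition \textbf{S1} requires $N(N+1)/2$ identities, and Proposition \ref{equiv}(iv) attains this number.

Suppose that $S$ satisfies \textbf{S2}, and has $n_1$ identities from \textbf{DFII} and \textbf{DFIII} and $n_2$ from \textbf{DFIV}. Ignoring loops, each of the former contributes one edge to the graphs $G_1,\ldots,G_N$, and each of the latter contributes two. So $n_1+2n_2\geq N(N-1)$. Only the former give an edge of $G_\alpha$ at the vertex $\alpha$, so $n_1\geq N$. Hence $n_1+n_2\geq N^2/2$.

For $N=2$, the bound is attained by \textbf{DFII}. Since \textbf{DFI} plays no role in \textbf{S2} and \textbf{S3}, for $N=3$ it is attained by the five identities $\F(1;\alpha,\beta)$ other than $\F(1;1,1)$. To pass from $N$ to $N+2$, put $\mu=N+1$, $\nu=N+2$, and add the $2N+2$ identities
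\begin{gather*}
\F(1;\alpha,\mu),\quad\alpha\in\{2,\ldots,N,\mu\},\qquad\qquad\F(\nu;1,\mu),\\
\F(2;\alpha,\nu),\quad\alpha\in\{1,\ldots,N,\nu\}\setminus\{2\},\qquad\F(\mu;2,\nu).
\end{gather*}
The graphs $G_\mu$ and $G_\nu$ are stars on all the vertices, centred at $1$ and $2$. The graph $G_1$ gains the edges $2\nu$ and $\nu\mu$, the graph $G_2$ gains $1\mu$ and $\mu\nu$, and the others gain $1\mu$ and $2\nu$. So \textbf{S2} holds.

For \textbf{S3}, a connection satisfying the relations is flat on $\{1,\ldots,N\}$ by induction, and $\det g_{1\mu}=\det g_{2\nu}=1$. After a transformation $g_{\alpha\beta}\mapsto k_\alpha^{-1}g_{\alpha\beta}k_\beta$ with $k_\alpha\in SL_2(\mathbb{C})$, we may assume that $g_{1\mu}=g_{2\nu}=1$ and $g_{\alpha\beta}=1$ for $\alpha,\beta\leq N$. The new relations then give $g_{\alpha\mu}=g_{\alpha\nu}=1$ for $\alpha\leq N$, and $g_{\mu\nu}=1$.
\end{proof}

\begin{corollary}\label{topology}
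Let $S$ contain \textbf{DFI}, \textbf{DFII} and \textbf{DFIII}. Let $K_S$ be the complete graph on $\{1,\ldots,N\}$ with the triangle $\{\kappa,\alpha,\beta\}$ filled in whenever $S$ contains an identity $\F(\kappa;\alpha,\beta)$ of \textbf{DFIV}. Then $S$ implies the bilinear identity if and only if every homomorphism $\pi_1(K_S)\to SL_2(\mathbb{C})$ is trivial.
\end{corollary}
\begin{proof}
Conditions \textbf{S1} and \textbf{S2} hold. The connections in \textbf{S3} are exactly the $SL_2(\mathbb{C})$-valued $1$-cocycles on $K_S$. Every homomorphism is the holonomy of such a cocycle, and a cocycle satisfies \eqref{flat} for all triples exactly when its holonomy is trivial.
\end{proof}

Every finitely presented group occurs as $\pi_1(K_S)$ for some $N$ and $S$. Indeed, the $1$-skeleton of a finite connected $2$-complex can be made complete without changing $\pi_1$, by repeatedly joining two nonadjacent vertices that have a common neighbour and filling in that triangle. In particular, \textbf{S3} cannot be replaced by simple connectivity: the simple group $A_5$ has no nontrivial homomorphism to $SL_2(\mathbb{C})$, because the latter has only one involution.

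\section{Tau Functions with Vanishing Charge Sectors}

In this section, $\tau$ is arbitrary, and the differential Fay identities are understood in the bilinear form \eqref{DF}. The directions of the edges of $\Sigma$ generate an equivalence relation on $\{1,\ldots,N\}$, whose classes we call \emph{blocks}. We say that $\tau$ is \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[\textbf{A1}:] The support $\Sigma$ is connected.
\item[\textbf{A2}:] For all $|\vx|=2$ and all $\alpha<\beta<\gamma<\delta$,
$$\tau_{\alpha\beta}\tau_{\gamma\delta}-\tau_{\alpha\gamma}\tau_{\beta\delta}+\tau_{\alpha\delta}\tau_{\beta\gamma}=0.$$
\item[\textbf{A3}:] Let $B$ be a block and $\alpha\notin B$. Then for all $j$ and $\vs\in\Sigma$, $\pa_{\alpha j}\log\tau(\vs)$ is independent of $\vt_\beta$ for $\beta\in B$, and it has the same value at both ends of any edge with direction in $B$.
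\end{enumerate}
The relation \textbf{A2} is $\Pf(\alpha^0,\beta^0,\gamma^0,\delta^0)=0$, the constant term of the difference Fay identity \textbf{CFI} of \cite{Teo}. It is empty for $N\leq3$. The condition \textbf{A3} is empty when there is only one block. For polynomial tau functions, the shape of the support was described by Kac and van de Leur \cite{KL}.

\begin{theorem}\label{main2}\leavevmode
\begin{enumerate}
\item[(i)] A family $\tau$ is a tau function if and only if it is admissible and satisfies the differential Fay identities. It then satisfies the linear equations and the Lax equations on its support.
\item[(ii)] Every admissible solution of a set $S$ of differential Fay identities is a tau function if and only if $S$ contains \textbf{DFI}, \textbf{DFIII}, \textbf{DFIV} and, for each pair $\alpha\neq\beta$, at least one of $\F(\alpha;\beta,\beta)$ and $\F(\beta;\alpha,\alpha)$. For a given $\tau$, the last identity is needed only when $\{\alpha,\beta\}$ is a block.
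\item[(iii)] In \textup{(i)}, neither \textbf{A1} nor \textbf{A3} can be omitted if $N\geq2$, and \textbf{A2} cannot be omitted if $N\geq4$.
\end{enumerate}
\end{theorem}
\begin{proof}
The \emph{type} of a four-point identity is the list of the components of its points. We first make two observations.

The first is a duality. Put $\check\tau(\vs,\vt)=\tau(-\vs,-\vt)$. The series $\Pf(p_1,p_2,p_3,p_4)$ for $\tau$ at $(\vx,\vt)$ equals the one for $\check\tau$ at $\left(\sum\ve_{p_i}-\vx,\sum[p_i]-\vt\right)$, with the two tau factors of each term interchanged. Hence each $\F(\kappa;\alpha,\beta)$ holds for $\tau$ if and only if it holds for $\check\tau$. The same is true of admissibility.

The second concerns the type $\alpha\alpha\beta\gamma$, where $\beta,\gamma\neq\alpha$ and possibly $\beta=\gamma$. Suppose that
\begin{equation}\label{deg}
\tau_{\alpha\alpha}\tau_{\beta\gamma}=0,\qquad\tau_{\alpha\beta}\tau_{\alpha\gamma}\neq0.
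\end{equation}
For generic points $p,p',q,r$ of this type, \eqref{four} reads $\tau_{pq}\tau_{p'r}=\tau_{pr}\tau_{p'q}$. It says that $\tau_{\alpha q}/\tau_{\alpha r}$ is independent of $\vt_\alpha$, that is, $\pa_{\alpha j}\log\tau_{\alpha q}=\pa_{\alpha j}\log\tau_{\alpha r}$ for all $j$. The two sides contain different parameters. So under \eqref{deg}, the four-point identity is equivalent to
\begin{equation}\label{D}
\pa_{\alpha j}\log\tau_{\alpha\beta}=\pa_{\alpha j}\log\tau_{\alpha\gamma}\quad\text{for all $j$, with both sides independent of $\vt_\beta$ and $\vt_\gamma$.}
\end{equation}

Let $\tau$ be a tau function. Then \textbf{A1} follows from Proposition \ref{local}, and \textbf{A2} from \eqref{four}. If $\alpha$ and $\beta$ lie in different blocks and $\tau_{\alpha\beta}\neq0$, then $\tau_{\alpha\alpha}=0$. So \textbf{A3} follows from \eqref{D}.

Conversely, let $\tau$ be admissible and satisfy \textbf{DFI}, \textbf{DFIII}, \textbf{DFIV} and one identity of \textbf{DFII} for each block with two elements. In Steps 1--6 we verify the hypothesis of Proposition \ref{local}. Together with Lemma \ref{standard}, this proves (i) and the sufficiency in (ii).

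\emph{Step 1. Nondegenerate cases.} Suppose that $\F(\alpha;\lambda,\mu)$ holds for every two of the four entries $\lambda,\mu$ of the list $\alpha\alpha\beta\gamma$. If $\tau_{\alpha\alpha}\neq0$, the argument of \textbf{P1} with $a=\alpha^0$, $b=\alpha^1$ gives the four-point identity of this type. By duality it also holds if $\tau_{\beta\gamma}\neq0$. For distinct $\alpha,\beta,\gamma$, and for the types $\alpha\alpha\alpha\alpha$ and $\alpha\alpha\alpha\beta$, this does not use \textbf{DFII}. In the last two types all terms vanish when $\tau_{\alpha\alpha}=0$, so these types always hold.

\emph{Step 2. The exchange graph.} For $\vs\in\Sigma$ and $\beta\neq\gamma$, write $\beta\to\gamma$ if $\vs+\ve_\beta-\ve_\gamma\in\Sigma$. Let $\Gamma(\vs)$ be the underlying undirected graph on $\{1,\ldots,N\}$. At $u=v=0$, \textbf{DFIV} reads
\begin{equation}\label{IV0}
\tau_{\kappa\kappa}\tau_{\alpha\beta}=\pm D_\kappa\tau_{\kappa\alpha}\cdot\tau_{\kappa\beta}.
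\end{equation}
Taking $\vx=\vs+\ve_\alpha+\ve_\kappa$, we see that the arrows are transitive: $\alpha\to\kappa\to\beta$ with $\alpha\neq\beta$ implies $\alpha\to\beta$.

Let $\vs$, $\vs'=\vs+\ve_\beta-\ve_\gamma$ be an edge and $\alpha\neq\beta,\gamma$. Say that $\alpha$ \emph{touches} the edge if it is adjacent in $\Gamma(\vs)$ to $\beta$ or $\gamma$. By transitivity, this means that $\beta\to\alpha$ or $\alpha\to\gamma$. With $\vx=\vs+\ve_\alpha+\ve_\beta=\vs'+\ve_\alpha+\ve_\gamma$, it means that $\tau_{\alpha\alpha}\neq0$ or $\tau_{\beta\gamma}\neq0$. So touching is symmetric in $\vs$ and $\vs'$, and by Step 1 it implies the identity of type $\alpha\alpha\beta\gamma$ at $\vx$.

Now let $\vs$, $\vs^*=\vs+\ve_\alpha-\ve_\delta$ be an edge, and let $\beta\to\gamma$ at $\vs$. We claim that $\beta$ and $\gamma$ lie in one component of $\Gamma(\vs^*)$. If $\{\beta,\gamma\}$ meets $\{\alpha,\delta\}$, this follows from the symmetry of touching. Otherwise, \textbf{A2} gives
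\begin{equation}\label{oct}
\begin{split}
\tau(\vs)\tau(\vs^*+\ve_\beta-\ve_\gamma)=&\pm\tau(\vs^*)\tau(\vs+\ve_\beta-\ve_\gamma)\\
&\pm\tau(\vs+\ve_\beta-\ve_\delta)\tau(\vs+\ve_\alpha-\ve_\gamma).
\end{split}
\end{equation}
If the last product is nonzero, both $\beta$ and $\gamma$ touch the edge $\vs\vs^*$. If it is zero, then $\beta\to\gamma$ at $\vs^*$. This proves the claim. By \textbf{A1}, the components of $\Gamma(\vs)$ do not depend on $\vs$, and so they are the blocks.

\emph{Step 3. Shortening a path.} Let $\vs\vs^*$ be an edge with direction $\{\alpha,\alpha_1\}$. Suppose that $\beta\to\gamma$ at $\vs$, where $\beta,\gamma$ are neither equal nor adjacent to $\alpha$. For either orientation of $\vs\vs^*$, the last product in \eqref{oct} vanishes, and so
\begin{equation}\label{parallel}
\frac{\tau(\vs^*+\ve_\beta-\ve_\gamma)}{\tau(\vs^*)}=\pm\frac{\tau(\vs+\ve_\beta-\ve_\gamma)}{\tau(\vs)}.
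\end{equation}
Consequently, if $\alpha,\alpha_1,\ldots,\alpha_l$ is a shortest path in $\Gamma(\vs)$ and $l\geq2$, then $\alpha,\alpha_2,\ldots,\alpha_l$ is a path in $\Gamma(\vs^*)$. Indeed, the edges after $\alpha_2$ persist by \eqref{parallel}. If $\vs^*=\vs+\ve_\alpha-\ve_{\alpha_1}$, transitivity excludes $\alpha_1\to\alpha_2$ at $\vs$. Hence $\alpha_2\to\alpha_1$, and $\vs^*+\ve_{\alpha_2}-\ve_\alpha=\vs+\ve_{\alpha_2}-\ve_{\alpha_1}\in\Sigma$. For the other orientation, reverse all the arrows.

\emph{Step 4. Edges.} Let $\vs\vs'$ be an edge with direction $\{\beta,\gamma\}$, let $\alpha\neq\beta,\gamma$, and suppose that $\varrho=\tau(\vs')/\tau(\vs)$ is independent of $t_{\alpha1}$. We claim that $\varrho$ is independent of all of $\vt_\alpha$. By \eqref{IV0}, the assumption is equivalent to $\tau_{\alpha\alpha}\tau_{\beta\gamma}=0$ for the $\vx$ of Step 2. In particular, it holds whenever $\alpha$ does not touch the edge.

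If $\alpha$ is not in the block of $\beta$ and $\gamma$, the claim is part of \textbf{A3}. Otherwise we use induction on the distance $l$ from $\alpha$ to $\{\beta,\gamma\}$ in $\Gamma(\vs)$. If $l=1$, then $\alpha$ touches the edge, so the four-point identity holds, and \eqref{D} gives the claim. If $l\geq2$, apply Step 3 to a shortest path. It gives a parallel edge at $\vs^*$ with ratio $\pm\varrho$, for which the distance is at most $l-1$.

\emph{Step 5. Vertices.} We claim that if $\alpha\neq\beta$ are not adjacent in $\Gamma(\vs)$, then $\pa_{\alpha i}\pa_{\beta j}\log\tau(\vs)=0$ for all $i,j$.

If they lie in different blocks, this is part of \textbf{A3}. Otherwise we use induction on their distance $l\geq2$. Let $\alpha,\alpha_1,\ldots,\alpha_l=\beta$ be a shortest path, and let $\vs\vs^*$ be an edge with direction $\{\alpha,\alpha_1\}$. If $l=2$, then $\beta$ touches this edge, so the corresponding identity of type $\beta\beta\alpha\alpha_1$ holds. One of $\tau_{\beta\beta}$ and $\tau_{\alpha\alpha_1}$ is $\tau(\vs\pm(\ve_\alpha-\ve_\beta))=0$. So \eqref{D}, with $\beta$ as the repeated index, shows that $\pa_{\beta j}\log\tau(\vs)$ is independent of $\vt_\alpha$. If $l\geq3$, then $\beta$ does not touch the edge. By Step 4, $\pa_{\beta j}\log\tau(\vs)=\pa_{\beta j}\log\tau(\vs^*)$. In $\Gamma(\vs^*)$, the vertices $\alpha,\beta$ are still not adjacent, by the symmetry of touching. Their distance is at most $l-1$ by Step 3, and the induction applies.

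\emph{Step 6. The remaining four-point identities.} Here different letters denote different components.

Consider the type $\alpha\alpha\beta\gamma$. By Step 1 we may assume that $\tau_{\alpha\alpha}=\tau_{\beta\gamma}=0$. If $\tau_{\alpha\beta}\tau_{\alpha\gamma}=0$, all terms vanish. Otherwise the charges of $\tau_{\alpha\beta}$ and $\tau_{\alpha\gamma}$ form an edge which $\alpha$ does not touch, and \eqref{D} follows from Steps 4 and 5. So this type always holds.

Consider the type $\alpha\alpha\beta\beta$. Proposition \ref{local} requires it only when $\tau_{\alpha\beta}\neq0$, that is, when $\vs=\vx-\ve_\alpha-\ve_\beta\in\Sigma$. If $\alpha,\beta$ are not adjacent in $\Gamma(\vs)$, it follows from Step 5 and \eqref{D}. If they are adjacent and form a block, it follows from Step 1 and the identity of \textbf{DFII} for this block. In the remaining case, some $\gamma$ is adjacent to $\alpha$ or $\beta$. By symmetry and duality we may assume that $\alpha\to\gamma$, so that $\tau_{\beta\gamma}\neq0$. Add a fifth point, of the component $\gamma$. The four Pfaffians containing it are of the types $\alpha\alpha\beta\gamma$ and $\beta\beta\alpha\gamma$, so they vanish, and \textbf{P3} gives the identity.

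Finally, consider the type $\alpha\beta\gamma\delta$. It holds by \textbf{A2} when all four parameters are zero, and we make them generic one at a time. Suppose that $\Pf(\alpha,p_2,p_3,p_4)=0$, and let $p_1=(\alpha,u)$. Apply \textbf{P3} with the fifth point $\alpha$. It gives $\Omega(p_l,\alpha)\Pf(p_1,p_2,p_3,p_4)=0$ for $l=2,3,4$. If all three factors $\Omega(p_l,\alpha)$ vanish, then $\tau_{\alpha\beta}=\tau_{\alpha\gamma}=\tau_{\alpha\delta}=0$, and every term of the Pfaffian vanishes. So $\Pf(p_1,p_2,p_3,p_4)=0$ in either case. By Proposition \ref{local}, $\tau$ is a tau function.

\emph{Step 7. Examples.} If $\tau$ is independent of $t_{11},\ldots,t_{N1}$, then \eqref{DF} reduces to $\tau_{\kappa\kappa}\tau_{pq}=\tau_{\kappa p}\tau_{\kappa q}$ for \textbf{DFI} and \textbf{DFIII}, and to $\tau_{\kappa\kappa}\tau_{pq}=0$ for \textbf{DFII} and \textbf{DFIV}. From this one reads off that each of the following families, taken to be zero at all other charges, is admissible and violates only the identities indicated.
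\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$\tau(0)=\exp(t_{\alpha2}^2)$ & $\F(\alpha;\alpha,\alpha)$\\
$\tau=1$ at $0$ and $\pm(\ve_\alpha-\ve_\beta)$ & $\F(\alpha;\beta,\beta)$ and $\F(\beta;\alpha,\alpha)$\\
$\tau(0)=1$, \ $\tau(\ve_\alpha-\ve_\beta)=\exp(t_{\alpha2})$ & $\F(\alpha;\alpha,\beta)$\\
$\tau=1$ at $0$, $\ve_\kappa-\ve_\alpha$ and $2\ve_\kappa-\ve_\alpha-\ve_\beta$ & $\F(\kappa;\alpha,\beta)$
\end{tabular}
\end{center}
This proves the necessity in (ii). In the same way, each of the following families satisfies all the differential Fay identities, and violates only the indicated one of \textbf{A1}--\textbf{A3}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$\tau=1$ at $0$ and $3(\ve_1-\ve_2)$ & \textbf{A1}\\
$\tau=1$ at $\ve_1+\ve_2-\ve_\alpha-\ve_\beta$, \ $1\leq\alpha<\beta\leq4$ & \textbf{A2}\\
$\tau(0)=\exp(t_{12}t_{22})$ & \textbf{A3}
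\end{tabular}
\end{center}
None of them is a tau function, by (i). This proves (iii).
\end{proof}

Theorems \ref{main} and \ref{main2} show that the redundancy of the differential Fay identities depends on the support. When every charge sector is nonzero, the $N(N+1)/2$ identities of \cite{TT07} are equivalent to the hierarchy, and no smaller set is. When arbitrary supports are allowed, only half of \textbf{DFII} can be removed from the list of \cite{Teo}, and the conditions \textbf{A1}--\textbf{A3} must be added.

\end{document}
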